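# A short construction of Chern–Simons–Higgs condensates concentrating at vortex points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Esposito, Figueroa and Musso constructed non-topological Chern–Simons–Higgs condensates whose magnetic field concentrates at vortex points. We give a short, self-contained proof of their theorem, for any number of concentration points and arbitrary multiplicities. The approximate solution is explicit, and the linearized operator is inverted directly in an unweighted Lebesgue space. We also show that their non-degeneracy hypothesis is unnecessary when the concentration points have equal positive multiplicities.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be an open period parallelogram centred at $0$, and let $T$ be the corresponding flat torus. Fix vortex points $p_1,\dots,p_N\in\Omega$, with repetitions allowed. By the standard reduction [2, 12], every solution of
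$$-\Delta u=\varepsilon^{-2}e^u(1-e^u)-4\pi\sum_{j=1}^N\boldsymbol\delta_{p_j}\quad\text{on }T\tag{1}$$
gives an $N$-condensate $(\mathcal A,\phi)$ of the self-dual Chern–Simons–Higgs model with coupling parameter $2\varepsilon$. Its Higgs and magnetic fields satisfy
$$|\phi|^2=e^u,\qquad F_{12}=\tfrac12\varepsilon^{-2}e^u(1-e^u).$$

### 1.1. The theorem

Let $G$ be the mean-zero Green function, $-\Delta G(\cdot,p)=\boldsymbol\delta_p-1/|\Omega|$. For $z,p\in\Omega$,
$$G(z,p)=-\frac1{2\pi}\log|z-p|+\operatorname{Re}H^*(z-p)+\frac{|z-p|^2}{4|\Omega|},\tag{2}$$
with $H^*$ holomorphic in $2\Omega$.

Let $\xi_1,\dots,\xi_m\in\Omega$ be distinct, and suppose $\xi_l$ occurs $n_l\ge0$ times among the $p_j$. Put $k_l=n_l+1$ and $k=\min_l k_l$. Assume

**(H1)** $N=2\sum_l k_l$.

Then
$$h=\exp\Big(-4\pi\sum_jG(\cdot,p_j)+8\pi\sum_lk_lG(\cdot,\xi_l)\Big)$$
has harmonic logarithm away from the $p_j$ and $\xi_l$. Hence $h=|\mathcal H_0|^2$ for a meromorphic function $\mathcal H_0$ on $\Omega$. Its poles are the $\xi_l$, with orders $k_l+1$. Assume

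**(H2)** $\mathcal H_0$ has zero residue at every $\xi_l$.

Set $\sigma=-(\int^z\mathcal H_0)^{-1}$, so that $\mathcal H_0=\sigma'/\sigma^2$. Near $\xi_l$ we have $\sigma=q_l^{k_l}$ for a holomorphic coordinate $q_l$. For small $r$, the set $B=\{|\sigma|<r\}$ is a disjoint union of coordinate discs $B_l\ni\xi_l$. The number
$$D_0=\frac1\pi\int_{T\setminus B}h-\frac1{r^2}\sum_lk_l$$
does not depend on $r$.

To define the non-degeneracy matrix, write $[w^d]$ for the $d$-th Taylor coefficient at $w=0$. Put $\mathcal H^l=(z-\xi_l)^{k_l+1}\mathcal H_0$, $b_j=[w^{k_j}]\,q_j^{-1}(w)$, and
$$f_{lj}(z)=[w^{k_j}]\Big(4\pi H^*(z-q_j^{-1}(w))-2\log(z-q_j^{-1}(w))+2\cdot\mathbf 1_{l=j}\log(q_l(z)-w)\Big).$$
This function is holomorphic near $\xi_l$; for $j=l$ the singularities of the two logarithms cancel. Let
$$\Gamma^{lj}=\frac{k_j}{k_l!}(\mathcal H^lf_{lj})^{(k_l)}(\xi_l),\qquad 
\Upsilon^{lj}=-\frac{2\pi k_j}{|\Omega|\,n_l!}\,\bar b_j\,(\mathcal H^l)^{(n_l)}(\xi_l).$$
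Let $\theta_l$ be proportional to $|\mathcal H^l(\xi_l)|^{-2/k}$ when $k_l=k$ and zero otherwise, with $\sum_l\theta_l=1$. Define real-linear maps of $\mathbb C^m$ by
$$(M\zeta)_l=\sum_j(\Gamma^{lj}\zeta_j+\Upsilon^{lj}\bar\zeta_j),\qquad 
(A\zeta)_l=(M\zeta)_l+\frac{(k-1)(2k+1)}{k}D_0\theta_l\bar\zeta_l.\tag{3}$$

The real $2m\times2m$ matrix of $A$ is the matrix of [5, Section 6]. (The arXiv text prints $\operatorname{Im}$ for $\operatorname{Re}$ in the lower right entry of each block. The reduced equations there, and the statement there for $m=1$, both give (3).)

**Theorem 1** ([5, Theorem 1.1]). *Assume (H1), (H2), $D_0<0$ and $\det A\ne0$. Then for every small $\varepsilon>0$ there is an $N$-condensate $(\mathcal A_\varepsilon,\phi_\varepsilon)$ such that, as $\varepsilon\to0$,*
$$|\phi_\varepsilon|\to0\ \text{ in }C(\overline\Omega),\qquad (F_{12})_\varepsilon\rightharpoonup4\pi\sum_l(n_l+1)\boldsymbol\delta_{\xi_l}\ \text{ as measures}.$$

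### 1.2. Previous work and what is new

Chae and Imanuvilov [3] built planar non-topological vortices from Liouville profiles. On the torus, Lin and Yan obtained concentration at one simple vortex point with a different profile [10], and at non-vortex points [11]. Theorem 1 is due to del Pino, Esposito, Figueroa and Musso [5], and I know of no proof other than theirs. Recent work of Lee and Zhang [9] treats the different regime of non-simple blow-up.

The proof given here removes the three main technical components of [5].

1. In [5], $\sigma$ is deformed by solving a nonlinear functional equation in a space of meromorphic functions. We keep $\sigma$ fixed and add one explicit harmonic function.
2. In [5], equation (1) is rewritten as a nonlocal equation, and projected bubbles and nonlocal terms are expanded to high order. We work with (1) itself, and $D_0$ appears through the divergence theorem.
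3. In [5], the linear theory uses weighted norms, a blow-up argument and barriers. We write down a uniformly bounded right inverse from $L^{4/3}$ to $L^\infty$.

All values of $m$ are treated at once. The only tools are standard elliptic theory on closed surfaces, the contraction principle and Brouwer degree. No result of [5] is used.

A short additional argument, not needed for Theorem 1, weakens its hypotheses.

**Theorem 2.** *Suppose all $n_l\ge1$. In Theorem 1, the hypothesis $\det A\neq0$ can be replaced by the injectivity of $A$ on $\{\zeta:\zeta_l=0\text{ whenever }k_l=k\}$. In particular, no hypothesis on $A$ is needed if $n_1=\dots=n_m\ge1$.*

For comparison, [5, Section 5] verifies the other hypotheses for configurations with $m=1$ on all rectangular tori. It checks $\det A\ne0$ only on the square, with multiplicity two.

Several ideas are borrowed. The use of $\sigma$ in Liouville's formula, the test functions, the cancellation by roots of unity and the limiting finite-dimensional system come from [5]. The reduction scheme is standard for Liouville equations [1, 6, 8]. Patching local inverses is a familiar device in gluing constructions; see [7, Chapter 7].

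## 2. The approximate solution

Fix $r$ so small that each $q_l$ is a coordinate near the closure of the component $B_l'\supset B_l$ of $\{|\sigma|<2r\}$. Choose $\chi_l\in C_c^\infty(B_l')$ equal to $1$ near $\overline{B_l}$.

**Lemma 3.** *For $\zeta\in\mathbb C^m$ there is a harmonic function $X_\zeta$ on $T\setminus\{\xi_1,\dots,\xi_m\}$, real-linear in $\zeta$, such that on $B_l'$*
$$X_\zeta=\operatorname{Re}\Big(\frac{2\zeta_l}{\sigma}+\sum_{i\ge0}\beta_{l,i}\,q_l^{\,i}\Big),\qquad k_l\beta_{l,k_l}=(M\zeta)_l.\tag{4}$$

*Proof.* With $\partial_w$ the Wirtinger derivative, set
$$X_\zeta(z)=8\pi\sum_j\frac{k_j}{k_j!}\operatorname{Re}\Big(\zeta_j\,\partial_w^{k_j}G(z,q_j^{-1}(w))\big|_{w=0}\Big).$$
It is harmonic off the $\xi_j$, because $\Delta_zG$ is constant off the pole. By (2) and the identity $[w^{k_l}]\log(q_l-w)=-1/(k_l\sigma)$, near $\xi_l$ we have $X_\zeta=\operatorname{Re}(2\zeta_l/\sigma+\Psi_l)$, where
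$$\Psi_l(z)=\sum_jk_j\Big(\zeta_jf_{lj}(z)-\frac{2\pi}{|\Omega|}\bar\zeta_j\bar b_j(z-\xi_j)\Big).$$
Expand $\Psi_l$ in powers of $q_l$. The series converges on $B_l'$, since its real part extends harmonically there.

As $\mathcal H_0\,dz=k_lq_l^{-k_l-1}dq_l$, we have $k_l\beta_{l,k_l}=\operatorname{Res}_{\xi_l}(\Psi_l\mathcal H_0)$. By (H2), we may replace $z-\xi_j$ by $z-\xi_l$ in this residue. It then equals $(M\zeta)_l$ by the definitions of $\Gamma^{lj}$ and $\Upsilon^{lj}$. ∎

**Parameters.** Let $\kappa=64k^3\sum_{k_j=k}|q_j'(\xi_j)|^2$. Since $\mathcal H^l(\xi_l)=k_lq_l'(\xi_l)^{-k_l}$,
$$64k^3|q_l'(\xi_l)|^2=\kappa\theta_l\quad\text{when }k_l=k.\tag{5}$$
Our parameters are $\lambda$, in any fixed compact subinterval of $(0,\infty)$, and $\zeta$, in a small fixed ball about $0\in\mathbb C^m$. Define $\delta>0$ by
$$\kappa\varepsilon^2=4\pi\lambda\,\delta^{2+2/k}.\tag{6}$$
All estimates as $\varepsilon\to0$ are uniform in $(\lambda,\zeta)$.

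**The ansatz.** The function $R=X_\zeta-2\sum_l\chi_l\operatorname{Re}(\zeta_l/\sigma)$ is smooth on $T$ and harmonic in $B$. Put
$$\delta_l=\delta e^{\delta R(\xi_l)}=\delta+O(\delta^2),\qquad s_l=\delta_l^{1/k_l}.$$
On $B_l'$ we use the variables
$$y=q_l/s_l,\qquad t=y^{k_l}-\zeta_l=\sigma/\delta_l-\zeta_l,$$
and define
$$V_l=-2\log\Big(\Big|1-\frac{\delta_l\zeta_l}{\sigma}\Big|^2+\frac{\delta_l^2}{|\sigma|^2}\Big)=4k_l\log|y|-2\log(1+|t|^2),\qquad 
K_l=\frac{8|dt/dz|^2}{(1+|t|^2)^2}.$$
Liouville's formula and $h=|\sigma'|^2/|\sigma|^4$ give $-\Delta V_l=K_l=8\delta_l^2he^{V_l}$ off $\xi_l$. Set
$$W=\sum_l\chi_lV_l+2\delta R,\qquad \rho=8\delta^2he^W,\qquad K=\sum_l\mathbf 1_{B_l}K_l.$$
Then
$$\Delta W=-K_l,\qquad \rho=K_l\,e^{2\delta(R-R(\xi_l))}\qquad\text{in }B_l\setminus\{\xi_l\}.\tag{7}$$
From now on $\Delta W$ and $\rho$ denote the smooth extensions across the $\xi_l$.

On $B_l'\setminus B_l$ we have $V_l=4\delta\operatorname{Re}(\zeta_l/\sigma)+O(\delta^2)$ in $C^2$. Thus $W=2\delta X_\zeta+O(\delta^2)$ in $C^2(T\setminus B)$, and
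$$\Delta W=O(\delta^2),\qquad \rho=8\delta^2h\,(1+O(\delta))\qquad\text{on }T\setminus B.\tag{8}$$

Since $K_l$ vanishes to order $2n_l$ at $\xi_l$, we have $\Delta\log\rho=\Delta W+4\pi\sum_j\boldsymbol\delta_{p_j}$. Therefore $u=\log(\varepsilon^2\rho)+v$ solves (1) exactly when
$$S(v):=\Delta W+\Delta v+\rho e^v-\varepsilon^2\rho^2e^{2v}=0.$$

**The error.** Put $E=S(0)$. By (8), $E=O(\delta^2)$ outside $B$. By (7),
$$E=K_l\big(e^{2\delta(R-R(\xi_l))}-1\big)-\varepsilon^2\rho^2\qquad\text{in }B_l.\tag{9}$$
Write $\|\cdot\|$ for the norm of $L^{4/3}$. We have $K_l\le Cs_l^{-2}(1+|y|)^{-4}$. By scaling, on $B_l$,
$$\int K_l\le C,\qquad\int|q_l|K_l\le Cs_l,\qquad\|K_l\|\le Cs_l^{-1/2},\qquad\|q_lK_l\|\le Cs_l^{1/2}.\tag{10}$$
Also $s_l^{-1}\le C\delta^{-1/k}\le C\delta^{-1}$. Hence (6)–(8) give
$$\varepsilon^2\rho\le C\delta^2,\qquad|\rho-K|\le C\delta(1+K)\qquad\text{on }T.\tag{11}$$
By (9), $|E|\le C(\delta|q_l|+\delta^2)K_l$ in $B_l$. With (10), this yields
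$$\|K\|\le C\delta^{-1/2},\qquad\|E\|=o(\delta).\tag{12}$$
This accuracy will suffice. The reduced equations have size $\delta^2$, so terms quadratic in the error are negligible.

## 3. A right inverse for $L=\Delta+K$

Let
$$Y=\frac{|t|^2-1}{|t|^2+1},\qquad Z=\frac{\bar t}{1+|t|^2}.$$
These are first spherical harmonics in the stereographic coordinate $t$, so $(\Delta+K_l)Y=(\Delta+K_l)Z=0$ on $B_l'$.

We first solve a model problem in the variable $y\in\mathbb C\subset S^2$. Fix $l$, and write $d=k_l$ and $a=\zeta_l$, so that $t=y^d-a$. Put
$$\hat K=\frac{8d^2|y|^{2d-2}}{(1+|t|^2)^2},\qquad\text{so that}\qquad \Delta_z+K_l=|dy/dz|^2(\Delta_y+\hat K).$$

**Lemma 4.** *For small $|a|$ and $g\in L^3(S^2)$ there are $\Phi\in W^{2,3}_{\rm loc}(\mathbb C)$ and $c\in\mathbb C$ with*
$$(\Delta+\hat K)\Phi=\hat K\big(g+\operatorname{Re}(cZ)\big),\qquad 
|c|+\frac{|\Phi|}{\log(2+|y|)}+|y||\nabla\Phi|\le C\|g\|_{L^3(S^2)}.$$
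*They are linear in $g$ and jointly continuous in $(a,g)$.*

*Proof.* Let $\Lambda=\log(1+|y|^2)$ and $\omega=\Delta\Lambda=4(1+|y|^2)^{-2}$. Then $\omega^{-1}\Delta$ is the Laplacian of $S^2$, the function $\hat K/\omega$ is smooth on $S^2$, and $\Lambda\in L^3(S^2)$. Hence
$$\mathcal T_a(\Phi_0,b,c)=\omega^{-1}\big[(\Delta+\hat K)(\Phi_0+b\Lambda)-\hat K\operatorname{Re}(cZ)\big]$$
is a bounded operator $W^{2,3}(S^2)\times\mathbb R\times\mathbb C\to L^3(S^2)$, norm-continuous in $a$.

We claim that $\mathcal T_0$ is onto. For $a=0$, consider the angular modes $\pm j$, $j\geq0$, of $(\Delta+\hat K)\Phi_0=0$. With $x=\log|y|$, they satisfy
$$\varphi''-j^2\varphi+2d^2\operatorname{sech}^2(d\,x)\,\varphi=0.$$
The solutions bounded as $x\to-\infty$ are the multiples of $e^{jx}(j-d\tanh(d\,x))$. This function is bounded as $x\to+\infty$ only for $j=0$ and $j=d$. So the kernel of $\omega^{-1}(\Delta+\hat K)$ on $S^2$ is spanned by $Y,\operatorname{Re}Z,\operatorname{Im}Z$. By the Fredholm alternative, its range is the annihilator of these three functions.

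Pair them, in $L^2(\mathbb C)$, with $(\Delta+\hat K)\Lambda$, $\hat K\operatorname{Re}Z$ and $\hat K\operatorname{Im}Z$. Angular orthogonality makes the resulting matrix diagonal. Its last two diagonal entries are positive. By Green's formula, the first is
$$\lim_{\tau\to\infty}\oint_{|y|=\tau}(Y\partial_\nu\Lambda-\Lambda\partial_\nu Y)=4\pi.$$
This proves the claim.

The kernel of $\mathcal T_0$ is finite-dimensional, so $\mathcal T_0$ has a bounded right inverse. By a Neumann series, $\mathcal T_a$ has one for small $|a|$, continuous in $a$. Apply it to $\hat Kg/\omega$ and put $\Phi=\Phi_0+b\Lambda$. The bounds follow from $W^{2,3}(S^2)\subset C^1(S^2)$. ∎

On $T$, define the uniformly bounded smooth functions
$$Z_0=1-\sum_l\chi_l(1-Y),\qquad Z_l=\chi_lZ\quad(1\le l\le m).$$
In $C^2(T\setminus B)$ we have $Z_0=1+O(\delta^2)$ and $Z_l=O(\delta)$. In $B$ they are annihilated by $L$. Hence
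$$\|LZ_i\|_\infty\le C\delta\qquad(0\le i\le m).\tag{13}$$
Let $\mathcal V$ be the real span of $1$ and the functions $K\operatorname{Re}Z_l$, $K\operatorname{Im}Z_l$, $1\le l\le m$.

**Lemma 5.** *For small $\varepsilon$ there is a linear map $Q:L^{4/3}(T)\to W^{2,4/3}(T)$ with*
$$LQf-f\in\mathcal V,\qquad\|Qf\|_\infty\le C\|f\|.$$
*The function $Qf\in C(T)$ is jointly continuous in $(\lambda,\zeta,f)$.*

*Proof.* Let $f_T$ be the mean of $f$, and solve $\Delta\psi=f-f_T$ with $\int_T\psi=0$. Since $W^{2,4/3}\subset C^{1/2}$, we have $\|\psi\|_{C^{1/2}}\le C\|f\|$.

Let $g_l$ be $\psi-\psi(\xi_l)$ on $B_l$, regarded as a function of $y$ and extended by zero. Then $|g_l|\le Cs_l^{1/2}|y|^{1/2}\|f\|$. As $|y|^{1/2}\in L^3(S^2)$,
$$\|g_l\|_{L^3(S^2)}\le Cs_l^{1/2}\|f\|.$$
Let $\Phi_l,c_l$ be given by Lemma 4 for $g_l$, and put
$$\Theta_l=\psi(\xi_l)(1-Y)+\Phi_l,\qquad Q_0f=\psi-\sum_l\chi_l\Theta_l.$$
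Since $|y|\le C/s_l$ on $B_l'$, we have $\|Q_0f\|_\infty\le C\|f\|$. Moreover,
$$(\Delta+K_l)\Theta_l=K_l\big(\psi(\xi_l)+g_l+\operatorname{Re}(c_lZ)\big)\qquad\text{on }B_l'.\tag{14}$$
It follows that
$$LQ_0f=f-Pf-f_T-\sum_lK\operatorname{Re}(c_lZ_l),\qquad Pf:=\mathbf 1_{T\setminus B}\sum_l\Delta(\chi_l\Theta_l).$$

On $B_l'\setminus B_l$, $|y|$ is comparable to $1/s_l$, while $K_l$, $1-Y$ and $\nabla_z Y$ are $O(\delta^2)$. There Lemma 4 and (14) give
$$|\Theta_l|+|\nabla_z\Theta_l|+|\Delta_z\Theta_l|\le Cs_l^{1/2}|\log s_l|\,\|f\|.$$
So $P$ has norm $o(1)$ on $L^{4/3}$, and $Q=Q_0\sum_{i\ge0}P^i$ has the two stated properties. Both $Q_0f$ and $Pf$ are jointly continuous in $(\lambda,\zeta,f)$, and the series converges uniformly in operator norm. This gives the continuity of $Qf$. ∎

## 4. Proof of Theorem 1

### Step 1. Reduction to finite dimensions

Write $S(v)=E+Lv+\mathcal N(v)$, where
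$$\mathcal N(v)=\rho(e^v-1)-Kv-\varepsilon^2\rho^2(e^{2v}-1).$$
By (11), for $|v|,|\tilde v|\le\delta$,
$$|\mathcal N(v)-\mathcal N(\tilde v)|\le C\delta(1+K)|v-\tilde v|.\tag{15}$$
By (12) and Lemma 5, the map $v\mapsto-Q(E+\mathcal N(v))$ is a contraction of the ball $\{\|v\|_\infty\le\delta\}\subset C(T)$, with Lipschitz constant $O(\delta^{1/2})$. Its fixed point $v\in W^{2,4/3}$ depends continuously on $(\lambda,\zeta)$ in $C(T)$, and
$$\|v\|_\infty=o(\delta),\qquad S(v)\in\mathcal V.$$

Since $z\mapsto t$ has degree $k_l$ on $B_l$,
$$\int_{B_l}K_l\,\varphi(t)=8k_l\int_{|t+\zeta_l|<r/\delta_l}\frac{\varphi(t)}{(1+|t|^2)^2}\,d^2t.\tag{16}$$
Pair the generators $1,K\operatorname{Re}Z_l,K\operatorname{Im}Z_l$ of $\mathcal V$ with $Z_0,\operatorname{Re}Z_l,\operatorname{Im}Z_l$. We have $\int_TZ_0\to|\Omega|$ and $\int_TZ_l\to0$. With (16) and angular symmetry, this shows that the pairing matrix tends to a positive diagonal matrix. Hence, for small $\varepsilon$, we have $S(v)=0$ at every zero of
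$$\mathcal F_\varepsilon(\lambda,\zeta)=\frac1{4\pi\delta^2}\Big(\int_TS(v)Z_i\Big)_{i=0}^m\in\mathbb R\times\mathbb C^m.$$
By (13), (15) and $\int_TK\le C$,
$$\int_TS(v)Z_i=\int_T\big(EZ_i+vLZ_i+\mathcal N(v)Z_i\big)=\int_TEZ_i+o(\delta^2).\tag{17}$$
The middle expression also shows that $\mathcal F_\varepsilon$ is continuous.

### Step 2. The limit of $\mathcal F_\varepsilon$

There are three contributions to $\int_TEZ_i$.

**(a) The exterior.** Since $W-4k_l\log|q_l|$ is smooth near $\xi_l$, the divergence theorem gives $\int_T\Delta W=-8\pi\sum_lk_l$. By (7) and (16),
$$\int_{T\setminus B}\Delta W=\sum_l\Big(\int_{B_l}K_l-8\pi k_l\Big)=-\frac{8\pi\delta^2}{r^2}\sum_lk_l+O(\delta^3).$$
Adding $\int_{T\setminus B}\rho$ and using (8), we obtain
$$\int_{T\setminus B}EZ_0=8\pi D_0\delta^2+O(\delta^3),\qquad\int_{T\setminus B}EZ_l=O(\delta^3).$$

**(b) The first term of (9).** In $B_l$ the only nonzero test functions are $Z_0=Y$ and $Z_l=Z$. Let $\varphi(t)$ denote either one. By (4),
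$$e^{2\delta(R-R(\xi_l))}-1=2\delta\operatorname{Re}\sum_{i\ge1}\beta_{l,i}q_l^{\,i}+O(\delta^2|q_l|^2).$$
We integrate this against $K_l\varphi$. The remainder contributes $o(\delta^2)$ by (10).

The measure $K_l\varphi\,d^2z$ on $B_l$ is invariant under $q_l\mapsto\varpi q_l$ for every $k_l$-th root of unity $\varpi$. So only exponents $i$ divisible by $k_l$ contribute. Those with $i\ge2k_l$ contribute
$$O\Big(\delta\int_{B_l}K_l|\sigma|^2\Big)=O(\delta^3|\log\delta|),$$
by (16). For $i=k_l$ we have $q_l^{k_l}=\delta_l(t+\zeta_l)$. By (4) and (16), the total is therefore
$$16\delta^2\int_{\mathbb C}\frac{\operatorname{Re}\big((M\zeta)_l(t+\zeta_l)\big)\,\varphi(t)}{(1+|t|^2)^2}\,d^2t+o(\delta^2).$$
Now use angular symmetry and
$$\int_{\mathbb C}\frac{d^2t}{(1+|t|^2)^3}=\int_{\mathbb C}\frac{|t|^2\,d^2t}{(1+|t|^2)^3}=\frac\pi2.$$
The main term is $0$ for $\varphi=Y$, and $4\pi\delta^2(M\zeta)_l$ for $\varphi=Z$.

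**(c) The second term of (9).** Changing variables to $y$, using dominated convergence, and then changing to $t$, we find
$$\begin{aligned}
\varepsilon^2\int_{B_l}\rho^2\varphi
&=\varepsilon^2s_l^{-2}|q_l'(\xi_l)|^2\Big(\int_{\mathbb C}\hat K^2\varphi\,d^2y+o(1)\Big)\\
&=64k_l^3|q_l'(\xi_l)|^2\varepsilon^2\delta^{-2/k_l}\Big(\int_{\mathbb C}\frac{|t+\zeta_l|^{2-2/k_l}\,\varphi(t)}{(1+|t|^2)^4}\,d^2t+o(1)\Big).
\end{aligned}$$
By (5) and (6), the last prefactor is $4\pi\delta^2\lambda\theta_l$ if $k_l=k$, and $o(\delta^2)$ otherwise.

Put $\gamma=1-1/k$ and
$$I_0(a)=\int_{\mathbb C}\frac{|t+a|^{2\gamma}(|t|^2-1)}{(1+|t|^2)^5}\,d^2t,\qquad 
I_1(a)=\int_{\mathbb C}\frac{|t+a|^{2\gamma}\,\bar t}{(1+|t|^2)^5}\,d^2t.$$
By (17) and (a)–(c), $\mathcal F_\varepsilon$ converges uniformly to
$$\mathcal F(\lambda,\zeta)=\Big(2D_0-\lambda\sum_l\theta_lI_0(\zeta_l),\ \big((M\zeta)_l-\lambda\theta_lI_1(\zeta_l)\big)_{l=1}^m\Big).\tag{18}$$

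### Step 3. A non-degenerate zero of $\mathcal F$

For $i\ge4$ let $J_i(a)=\int_{\mathbb C}|t|^{2\gamma}(1+|t-a|^2)^{-i}\,d^2t$. This is a smooth radial function. The beta integral and differentiation under the integral sign give
$$iJ_{i+1}(0)=(i-1-\gamma)J_i(0),\qquad\tfrac14\Delta J_i=i^2J_{i+1}-i(i+1)J_{i+2}.\tag{19}$$
Consequently,
$$J_i(a)=J_i(0)+i\gamma J_{i+1}(0)|a|^2+O(|a|^4).\tag{20}$$
We have $I_0=J_4-2J_5$ and $I_1=\frac14\partial_aJ_4$. Thus
$$I_0(a)=-\frac{2J_5(0)}{2k+1}+O(|a|^2),\qquad I_1(a)=\gamma J_5(0)\,\bar a+O(|a|^3).$$
So $\mathcal F(\lambda_0,0)=0$ for
$$\lambda_0=-\frac{(2k+1)D_0}{J_5(0)},$$
which is positive because $D_0<0$. By (3), the differential of $\mathcal F$ at this point is block diagonal, with blocks $-I_0(0)>0$ and $A$.

Since $\det A\ne0$, the map $\mathcal F$ has Brouwer degree $\pm1$ on a small ball about $(\lambda_0,0)$. By uniform convergence, $\mathcal F_\varepsilon$ has a zero in that ball for every small $\varepsilon$.

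### Step 4. Conclusion

At such a zero $S(v)=0$, and $v$ is smooth by elliptic regularity. So $u=\log(\varepsilon^2\rho)+v$ solves (1). By (11),
$$|\phi_\varepsilon|^2=\varepsilon^2\rho e^v\le C\delta^2\to0,$$
and $(F_{12})_\varepsilon=\frac12\rho\,(1+o(1))$ uniformly. By (11) and (16), $\rho\rightharpoonup8\pi\sum_lk_l\boldsymbol\delta_{\xi_l}$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

The hypothesis $\det A\ne0$ was used only to show that $(\lambda_0,0)$ is an isolated zero of $\mathcal F$ with nonzero local degree. We prove this under the weaker hypothesis.

**The cubic term.** Now $0<\gamma<1$. By (19) and (20),
$$\begin{aligned}
I_0(a)&=I_0(0)-2\gamma(2-\gamma)J_5(0)|a|^2+O(|a|^4),\\
\partial_{\bar a}I_1(a)&=4J_5(a)-5J_6(a)=\gamma J_5(0)-5\gamma(1-\gamma)J_6(0)|a|^2+O(|a|^4).
\end{aligned}$$
Since $I_1$ is $\bar a$ times a smooth radial function, there are $\alpha_0,\alpha_1>0$ with
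$$I_0(a)=I_0(0)\big(1+\alpha_0|a|^2+O(|a|^4)\big),\qquad 
I_1(a)=\gamma J_5(0)\,\bar a\,\big(1-\alpha_1|a|^2+O(|a|^4)\big).$$
For small $\zeta$, the first component of (18) vanishes exactly when $\lambda=\lambda(\zeta):=2D_0/\sum_l\theta_lI_0(\zeta_l)$. The other components then form an odd map $\mathcal G(\zeta)$, with
$$\mathcal G_l(\zeta)=(A\zeta)_l+\lambda_0\gamma J_5(0)\,\theta_l\bar\zeta_l\Big(\alpha_1|\zeta_l|^2+\alpha_0\sum_j\theta_j|\zeta_j|^2\Big)+O(|\zeta|^5).\tag{21}$$

**Symmetry of $A$.** Put $\langle\zeta,\eta\rangle=\operatorname{Re}\sum_l\zeta_l\eta_l$. Apply Green's formula on $T\setminus B$, and evaluate the boundary integrals in the coordinates $q_l$ using (4):
$$0=\sum_l\oint_{\partial B_l}(X_\zeta\partial_\nu X_\eta-X_\eta\partial_\nu X_\zeta)=4\pi\big(\langle\zeta,M\eta\rangle-\langle\eta,M\zeta\rangle\big).$$
Here $\nu$ points out of $B_l$. By (3), $\langle A\zeta,\eta\rangle=\langle\zeta,A\eta\rangle$.

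**The zero is isolated.** Suppose $\mathcal G(\zeta)=0$ along a sequence of nonzero $\zeta\to0$. We may assume $\zeta/|\zeta|\to\eta$. By (21), $A\eta=0$, so $\langle A\zeta,\eta\rangle=0$. Pair (21) with $\eta$, divide by $|\zeta|^3$ and pass to the limit. This gives
$$\alpha_1\sum_l\theta_l|\eta_l|^4+\alpha_0\Big(\sum_l\theta_l|\eta_l|^2\Big)^2=0.$$
Thus $\eta_l=0$ whenever $k_l=k$. Since $|\eta|=1$ and $A\eta=0$, this contradicts the hypothesis.

**The degree is odd.** In the coordinates $\mu=\lambda-\lambda(\zeta)$ and $\zeta$, we have
$$\mathcal F=\big(c(\zeta)\mu,\ \mathcal G(\zeta)+O(\mu)\big),\qquad c(\zeta)>0.$$
Near the origin, the straight-line homotopy from $\mathcal F$ to the odd map $(\mu,\mathcal G(\zeta))$ vanishes only at the origin. Borsuk's theorem [4, Chapter 1] states that a continuous odd map on a ball centred at $0$, with no zero on the boundary, has odd degree. So the local degree of $\mathcal F$ is nonzero, and the proof ends as in Section 4. ∎
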